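\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,cite}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}{\textbf{Lemma}}[section]
\newtheorem{proposition}{\textbf{Proposition}}[section]
\newtheorem{corollary}{\textbf{Corollary}}[section]
\newtheorem{remark}{\textbf{Remark}}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Failure of the sharp threshold for random polytopes\\ and the optimal width of the transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the question whether the expected measure of the convex hull of $N$ independent log-concave points in $\RR^n$ always has a sharp threshold in $\ln N$. The answer is negative, already for the uniform measure on the $\ell_p^n$ ball with $p=1+1/n$, and we compute the limiting profile. We also prove a decay estimate for the missed measure, valid for all log-concave measures, which shows that such balls have the widest possible transition. Both results come from blowup rates of an entropy potential and of its Lagrange multiplier.
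\end{abstract}

\section{Introduction}

Random polytopes are convex hulls of independent samples, and they are studied in two regimes. In the classical one the dimension is fixed and the sample size tends to infinity. In the high dimensional one both grow, and the first question is how many points capture most of the mass. Let $\mu=e^{-V}\ud x$ be a log-concave probability measure on $\RR^n$, $n\geq2$, so that $V:\RR^n\to(-\infty,+\infty]$ is convex and lower semicontinuous. The main example is the uniform measure on a convex body. For independent points $X_1,X_2,\dots$ with law $\mu$, set
\begin{equation}
P_N=\operatorname{conv}\{X_1,\dots,X_N\},\qquad v_\mu(N)=\EE\,\mu(P_N).
\end{equation}
A sequence of measures $\mu_n$ on $\RR^n$ has a \emph{sharp threshold} if there are $\tau_n>0$ such that
\begin{equation}\label{sharp}
v_{\mu_n}\big(\lfloor e^{(1-\eps)\tau_n}\rfloor\big)\to0,\qquad
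v_{\mu_n}\big(\lceil e^{(1+\eps)\tau_n}\rceil\big)\to1,\qquad\forall\,\eps\in(0,1).
\end{equation}

Dyer, F\"uredi and McDiarmid \cite{DFM} proved \eqref{sharp} for the cube, and their theorem was extended to product measures in \cite{GG,Pa}. Rotation invariant measures are treated in \cite{Pi,BCGTT,BKT,BC}; for the Euclidean ball one has $\tau_n=\frac n2\ln n$. Exponential bounds for the simplex are given in \cite{FPT}. Brazitikos, Giannopoulos and Pafis \cite{BGP} took up the problem for general convex bodies and log-concave measures. Their approach rests on the Cram\'er transform
\begin{equation}\label{def-f}
f(x)=\sup_{\theta\in\RR^n}\big\{\theta\cdot x-\Lambda(\theta)\big\},\qquad
\Lambda(\theta)=\ln\int e^{\theta\cdot y}\,\ud\mu(y).
\end{equation}
The expected location of the threshold is $\int f\,\ud\mu$, and its sharpness is governed by
\begin{equation}
\beta(\mu)=\frac{\Var_\mu(f)}{\big(\int f\,\ud\mu\big)^2}.
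\end{equation}
The problem left open is whether $\beta(\mu)\to0$ uniformly as $n\to\infty$, and whether every log-concave sequence has a sharp threshold.

Several general estimates are available. It follows from \cite{BGP2} and the slicing theorem \cite{KL} that exponentially many points are always needed. The function $f$ is compared with the half-space depth in \cite{BC}. In \cite{GT} it is shown that $e^{cf/n}$ is integrable and that $\|f\|_{L^2(\mu)}\leq Cn\ln n$. We also recall a recent preprint of Brazitikos and Pafis, which we have not been able to check and do not use. It obtains a variance bound of order $n^2$ for convex bodies, and sharp thresholds for $\ell_p$ balls with fixed $p>1$. This account is from memory and may miss very recent work. To our knowledge the general problem has remained open.

Our starting point is a result on liquid crystals. The value $f(x)$ is the least relative entropy of a probability measure with barycenter $x$. If $\mu$ is replaced by the law of $\mathbf n\otimes\mathbf n-\frac13\mathbb I$, with $\mathbf n$ uniform on $\mathbb S^2$, the same definition gives the Ball-Majumdar potential up to a constant. For that potential Lu, Xu and Zhang \cite{LXZ} compare the Lagrange multipliers of the optimal density with the reciprocals of the deficits in the constraints. They deduce that each small deficit $\Delta$ contributes $-\frac12\ln\Delta$ to the entropy. We use this mechanism in a situation where one deficit is shared by $n$ coordinates. If the deficit is random, then $f$ fluctuates on the scale $n$. It remains to arrange that $f$ itself is only of order $n$, and this happens for a slightly rounded cross-polytope.

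To state the result, put $\phi(s)=s\ln s$. For $u\geq0$ let $\rho_u$ be the probability density on $(0,\infty)$ proportional to $e^{\vartheta s-u\phi(s)}$, where $\vartheta=\vartheta(u)$ is chosen so that the mean is $1$. With $\gamma$ denoting Euler's constant, define
\begin{align}
g(u)&=\int_0^\infty\phi\,\rho_u\,\ud s,&
h(u)&=-\int_0^\infty\rho_u\ln\rho_u\,\ud s,\\
D(\lambda)&=\int_0^\infty x\,g(\lambda x)e^{-x}\,\ud x,&
T(\lambda)&=1+\gamma+\ln2-\int_0^\infty h(\lambda x)e^{-x}\,\ud x.
\end{align}
By Lemma \ref{lem-1d} below, $T$ is an increasing bijection from $[0,\infty)$ onto $[t_0,\infty)$, where $t_0=\gamma+\ln2$. The function $R=D\circ T^{-1}$ is continuous and strictly decreasing, with
\begin{equation}\label{R-asymp}
R(t_0)=1-\gamma,\qquad \lim_{t\to\infty}e^{2t}R(t)=\frac{e^{1+\gamma}}{\pi}.
\end{equation}

\begin{theorem}\label{thm-profile}
Let $p_n\geq1$ satisfy $n(p_n-1)\to a\in[0,\infty)$, and let $\mu_n$ be the uniform measure on the unit ball of $\ell_{p_n}^n$. Then
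\begin{equation}\label{profile}
\lim_{n\to\infty}v_{\mu_n}\big(\lceil e^{tn}\rceil\big)=
\begin{cases}
0,&0<t<t_0,\\
e^{-aR(t)},&t>t_0.
\end{cases}
\end{equation}
If $a>0$, the limit lies in $(0,1)$ for every $t>t_0$, so $(\mu_n)$ has no sharp threshold.
\end{theorem}

\begin{remark}
These bodies are invariant under permutations and sign changes of the coordinates. For $p_n=1+1/n$ and large $n$, the hull of $4^n$ points captures more than $65\%$ of the volume on average. Yet there is no constant $C$ for which $C^n$ points capture a fraction $1-o(1)$.
\end{remark}

\begin{remark}
For $a=0$ the theorem gives a sharp threshold at $(2e^\gamma)^n$, in particular for the cross-polytope. The proof also applies to the part of the ball in the positive orthant, with $T-\ln2$ in place of $T$. Hence the simplex has a sharp threshold at $e^{\gamma n}$.
\end{remark}

Our second result describes what does hold for every log-concave measure.

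\begin{theorem}\label{thm-decay}
There is an absolute constant $C$ such that, for every log-concave probability measure $\mu$ on $\RR^n$ and all integers $M,N\geq1$,
\begin{equation}\label{decay}
1-v_\mu(N)\leq C\Big(\frac MN\Big)^{2/d}\min\Big\{n,\ \ln\frac{e}{v_\mu(M)}\Big\}.
\end{equation}
Here $d=n+1$ if $\mu$ is uniform on a convex body, and $d=n+6$ in general.
\end{theorem}

\begin{remark}
Let $N_\mu(\delta)$ be the least $N$ with $v_\mu(N)\geq\delta$. For $0<\delta<1/2$, \eqref{decay} gives
\begin{equation}\label{window}
\frac2d\ln\frac{N_\mu(1-\delta)}{N_\mu(\delta)}\leq\ln\frac1\delta+\ln\ln\frac e\delta+C.
\end{equation}
This is optimal up to the value of $C$, even among convex bodies with $\ln N_\mu(1-\delta)=O(n)$. Indeed, take $a(1-\gamma)>\ln(1/\delta)$ in Theorem \ref{thm-profile}. By \eqref{R-asymp}, the left side of \eqref{window} converges to a number within an absolute constant of $\ln\ln\frac1\delta-\ln\ln\frac1{1-\delta}$.
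\end{remark}

\begin{remark}
For convex bodies and $M=1$, \eqref{decay} has the order $nN^{-2/(n+1)}$ of the classical asymptotics for the Euclidean ball \cite{Sch}, so the exponent cannot be increased. The point of \eqref{decay} is that this rate sets in, with an absolute constant, as soon as a fixed fraction of the mass has been captured.
\end{remark}

Theorem \ref{thm-profile} is proved in Section 2 and Theorem \ref{thm-decay} in Section 3. The question on $\beta$ is answered in Corollary \ref{cor-beta}: for large $n$, its supremum lies between two positive absolute constants.

\section{Threshold profile of $\ell_p^n$ balls}

The letters $c,C$ denote positive absolute constants, $|\cdot|$ applied to a set is its volume, and $\Ent$ is differential entropy. We use the Pr\'ekopa-Leindler inequality, Borell's lemma on the equivalence of moments, and Gr\"unbaum's inequality; see \cite{BGVV}. The last one says that a half-space containing the barycenter of a log-concave probability measure has measure at least $1/e$.

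Let $\Omega$ be the interior of $\{V<\infty\}$, and let $\Theta=\{\Lambda<\infty\}$. An integrable log-concave density decays exponentially, so $\Theta$ is an open convex neighborhood of $0$. By the theory of regular exponential families \cite{BN}, $\nabla\Lambda:\Theta\to\Omega$ is a diffeomorphism. We denote its inverse by $\theta(x)$. The measure $\mu_\theta=e^{\theta\cdot y-\Lambda(\theta)}\mu$ has barycenter $\nabla\Lambda(\theta)$ and covariance $\nabla^2\Lambda(\theta)$, and
\begin{equation}\label{f-entropy}
f(x)=\theta\cdot x-\Lambda(\theta)=\int\ln\frac{\ud\mu_\theta}{\ud\mu}\,\ud\mu_\theta,\qquad\theta=\theta(x),\quad x\in\Omega.
\end{equation}

The first lemma bounds the product of the multiplier and the deficit. It is a form of Fradelizi's inequality \cite{Fr}.

\begin{lemma}\label{lem-mult}
Let $e^{-U}$ be a log-concave probability density on $\RR^n$, $n\geq1$, with barycenter $b$. Then
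\begin{equation}\label{frad}
U(b)\leq\int Ue^{-U}\,\ud y\leq\inf U+n,\qquad\int e^{(U-\inf U)/2}e^{-U}\,\ud y\leq2^n.
\end{equation}
In particular,
\begin{equation}\label{mult}
\theta(x)\cdot(w-x)\leq n+V(w)-V(x),\qquad\forall\,x\in\Omega,\ w\in\RR^n.
\end{equation}
\end{lemma}
\begin{proof}
The first inequality is Jensen's. If $U(w)<\infty$ and $0<s<1$, convexity gives
$$
1=(1-s)^n\int e^{-U((1-s)y+sw)}\,\ud y\geq(1-s)^n\int e^{s(U(y)-U(w))}e^{-U(y)}\,\ud y.
$$
Taking $s=1/2$ proves the last inequality in \eqref{frad}. By Jensen's inequality we also get $\int Ue^{-U}-U(w)\leq-\frac ns\ln(1-s)$, and we let $s\to0$. For \eqref{mult}, apply \eqref{frad} to the density of $\mu_{\theta(x)}$.
\end{proof}

The link with random polytopes is the half-space depth
$$
q(x)=\inf_{\omega\neq0}\mu\{y:\omega\cdot y\geq\omega\cdot x\}.
$$

\begin{lemma}\label{lem-depth}
For $x\in\Omega$ and $N\geq1$,
\begin{equation}\label{capture}
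q(x)\leq e^{-f(x)},\qquad 1-\frac{8n}{Nq(x)}\leq\PP(x\in P_N)\leq Nq(x).
\end{equation}
\end{lemma}
\begin{proof}
The first bound is Chernoff's inequality. If $x\in P_N$, every half-space containing $x$ contains some $X_i$, which gives the last bound. Hayakawa, Lyons and Oberhauser \cite{HLO} proved, for any distribution on $\RR^n$, that the least $N_0$ with $\PP(x\in P_{N_0})\geq1/2$ satisfies $N_0q(x)\leq3n+1$. Splitting the sample into blocks of size $N_0$, we find $\PP(x\notin P_N)\leq2^{-\lfloor N/N_0\rfloor}\leq2N_0/N$.
\end{proof}

For the densities $\rho_u$, the multiplier is $u$ and the deficit is $g(u)$. The next lemma is the counterpart of the estimates in \cite{LXZ}.

\begin{lemma}\label{lem-1d}
The function $\vartheta$ is continuous on $[0,\infty)$, and $|\vartheta(u)-u|\leq1$. The functions $g,h$ are continuous and strictly decreasing, with $g(0)=1-\gamma$, $h(0)=1$ and $0\leq ug(u)\leq1$. Moreover,
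\begin{equation}\label{rates}
ug(u)\to\frac12,\qquad h(u)+\frac12\ln u\to\frac12\ln(2\pi e),\qquad\text{as }u\to\infty.
\end{equation}
Consequently $D$ and $T$ are continuous, $D$ decreases strictly from $1-\gamma$ to $0$, $T$ increases strictly from $t_0$ to $\infty$, and \eqref{R-asymp} holds.
\end{lemma}
\begin{proof}
We have $\rho_0=e^{-s}$, which gives $g(0)$ and $h(0)$. For $u>0$ the mean increases from $0$ to $\infty$ with $\vartheta$, with positive derivative. So $\vartheta(u)$ is unique, and $\vartheta,g,h$ are smooth on $(0,\infty)$. For $u\neq u'$, Gibbs' inequality reads
$$
h(u')<h(u)+u\big(g(u')-g(u)\big).
$$
Adding the same inequality with $u,u'$ exchanged shows that $g$ is strictly decreasing. The inequality with $u<u'$ then shows the same for $h$. By \eqref{frad} in dimension one, $0\leq ug(u)\leq1$. The identity $\int(s\rho_u)'\,\ud s=0$ gives
$$
\vartheta(u)=u+ug(u)-1.
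$$
Since $0\leq g\leq g(0)$, it follows that $\vartheta(u)\to-1$ as $u\to0$. Dominated convergence gives continuity of $g,h$ at $0$.

Put $\psi(s)=\phi(s)-s+1$. Then $g(u)=\int\psi\rho_u$, and $\rho_u$ is proportional to
$$
\exp\big\{-u\psi(s)+(ug(u)-1)(s-1)\big\}.
$$
The second term in the exponent is at most $1$. Also $\psi(s)\sim(s-1)^2/2$ near $1$, and $\psi(s)\geq c\min\{(s-1)^2,|s-1|\}$. In the variable $w=\sqrt u(s-1)$ the displayed function therefore converges to $e^{-w^2/2}$. For $u\geq1$, it and its product with $u\psi$ are bounded by $Ce^{-c|w|}$. This proves \eqref{rates}.

In particular $ug(u)$ and $h(u)+\frac12\ln(1+u)$ are bounded on $[0,\infty)$. By dominated convergence and $\int_0^\infty e^{-x}\ln x\,\ud x=-\gamma$, the functions $D,T$ are continuous and
$$
\lambda D(\lambda)\to\frac12,\qquad 2T(\lambda)-\ln\lambda\to1+\gamma+\ln\frac2\pi,\qquad\text{as }\lambda\to\infty.
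$$
The remaining claims follow.
\end{proof}

For the rest of this section we write $p=p_n$ and $a_n=n(p-1)$. By affine invariance we may take $\mu$ uniform on
$$
K=\Big\{x\in\RR^n:\sum_i|x_i|^p\leq n\Big\}.
$$
Stirling's formula and Taylor's formula give
\begin{gather}
\ln|K|=\ln\frac{n^{n/p}\,(2\Gamma(1+1/p))^n}{\Gamma(1+n/p)}=n(1+\ln2)+o(n),\label{volume}\\
0\leq s^p-s-(p-1)\phi(s)\leq C(p-1)^2(1+s^2),\qquad s\geq0,\quad1\leq p\leq\tfrac32.\label{taylor}
\end{gather}
We also set
\begin{equation}\label{E-lambda}
\mathcal E(\lambda)=\int_0^\infty\big(\ln x+h(\lambda x)\big)e^{-x}\,\ud x=1+\ln2-T(\lambda).
\end{equation}

Consider points $x=x^{(n)}\in K\cap(0,\infty)^n$, defined along some sequence of dimensions. We call them \emph{typical with deficit} $\Delta\in(0,\infty)$ if
\begin{equation}\label{typical}
n-\sum_ix_i^p\to\Delta,\qquad
\frac1n\sum_i\delta_{x_i}\to e^{-s}\mathbf 1_{s>0}\,\ud s\ \text{ weakly},\qquad
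\sum_i\big(x_i^{-1/3}+x_i^5\big)=O(n).
\end{equation}
By uniform integrability, $\frac1n\sum\chi(x_i)\to\int_0^\infty\chi e^{-s}\,\ud s$ for every continuous $\chi$ on $(0,\infty)$ with $\chi(s)=O(1+|\ln s|+s^4)$.

\begin{lemma}\label{lem-typical}
On a suitable probability space there are uniform points $X^{(n)}$ of $K$ and a standard exponential variable $\xi$ with the following property. Every sequence of dimensions has a subsequence along which $(|X_i^{(n)}|)_{i\leq n}$ is almost surely typical with deficit $\xi$.
\end{lemma}
\begin{proof}
For each $n$, let $W_1,\dots,W_n$ have density proportional to $e^{-|s|^p}$ and be independent of each other and of $\xi$. By \cite[Theorem 1]{BGMN}, the point
$$
X^{(n)}=r_nW,\qquad r_n^p=\frac{n}{\xi+\sum_i|W_i|^p},
$$
is uniform on $K$. Its deficit is $n-\sum|X_i^{(n)}|^p=r_n^p\xi$. The density of $|W_i|$ converges to $e^{-s}$ and is bounded by $Ce^{-s}$. Chebyshev's inequality then gives three limits in probability: $r_n\to1$, the empirical measure of the $|W_i|$ tends to the exponential law, and $\frac1n\sum(|W_i|^{-1/3}+|W_i|^5)$ tends to a finite constant. Pass to a subsequence on which all three hold almost surely.
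\end{proof}

We now estimate $f$ and $q$ at typical points.

\subsection{Proof of upper bound of $f$}

Since $f\leq-\ln q$, the following statement bounds both functions.

\begin{proposition}\label{prop-upper}
Let $x$ be typical with deficit $\Delta$, and let $\lambda\geq0$ satisfy $aD(\lambda)<\Delta$. Then
$$
\limsup_{n\to\infty}\frac1n\ln\frac1{q(x)}\leq T(\lambda).
$$
\end{proposition}
\begin{proof}
For $y\in(0,\infty)^n$ write $L(y)=\sum y_i$ and $\Phi(y)=\sum\phi(y_i)$. By \eqref{typical}, $L(x)=n+o(n)$ and $\Phi(x)=O(n)$.

\medskip
\noindent\textbf{Step 1: A trial density.}
Let $Y_i=x_iS_i$, where the $S_i$ are independent with densities $\rho_{\lambda x_i}$. The density $\varrho$ of $Y$ is log-concave with barycenter $x$, and
\begin{align*}
\EE\,\Phi(Y)&=\Phi(x)+\sum_ix_ig(\lambda x_i)=\Phi(x)+nD(\lambda)+o(n),\\
-\EE\ln\varrho(Y)&=\sum_i\big(\ln x_i+h(\lambda x_i)\big)=n\mathcal E(\lambda)+o(n).
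\end{align*}
Borell's lemma gives $\EE S_i^4\leq C$, and $|\vartheta(u)|\leq1+u$. Hence the $i$-th summand of each of $L(Y)$, $\Phi(Y)$ and $\ln\varrho(Y)$ has variance $O(1+x_i^4)$. The three sums thus have variance $O(n)$. Also $\EE\sum Y_i^2=O(n)$. By the inequalities of Chebyshev and Markov, there is a compact set $G\subset(0,\infty)^n$ with $\PP(Y\in G)\to1$ such that, uniformly for $y\in G$,
\begin{equation}\label{good}
\begin{aligned}
L(y)&=L(x)+o(n),&\qquad\Phi(y)&=\Phi(x)+nD(\lambda)+o(n),\\
\sum_iy_i^2&\leq n^{3/2},&\ln\varrho(y)&=-n\mathcal E(\lambda)+o(n).
\end{aligned}
\end{equation}

\noindent\textbf{Step 2: Radial projection into $K$.}
Let $y\in G$, and let $z=ry$ with $r>0$ and $|L(z)/L(x)-1|\leq n^{-2}$. Then $r=1+o(1)$, so
$$
\Phi(z)=r\Phi(y)+L(y)\,r\ln r=\Phi(x)+nD(\lambda)+o(n).
$$
Since $L(z)=L(x)+o(1)$, applying \eqref{taylor} to $z$ and to $x$ yields
$$
\sum_iz_i^p=L(z)+\frac{a_n}n\Phi(z)+o(1)=\sum_ix_i^p+aD(\lambda)+o(1)=n-\Delta+aD(\lambda)+o(1).
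$$
For large $n$, all such $z$ therefore lie in $K$.

\medskip
\noindent\textbf{Step 3: Measure of a half-space.}
Let $H=\{y:\omega\cdot y\geq\omega\cdot x\}$, and consider the cone
$$
H'=\Big\{y\in\RR^n:\ \omega\cdot y\geq\frac{\omega\cdot x}{L(x)}\sum_iy_i\Big\}.
$$
It contains $x$, and it is a half-space or all of $\RR^n$. By Gr\"unbaum's inequality, $\PP(Y\in G\cap H')\geq1/3$ for large $n$. So \eqref{good} gives $|G\cap H'|\geq e^{n\mathcal E(\lambda)-o(n)}$.

Let $\mathcal C=\{ry:r>0,\ y\in G\cap H'\}$. The set $\mathcal C\cap\{L\leq sL(x)\}$ has volume $s^n\kappa$, with $\kappa$ independent of $s$. It contains $G\cap H'$ for some $s=1+o(1)$, so $\kappa\geq e^{n\mathcal E(\lambda)-o(n)}$. Consider the points $z\in\mathcal C$ with
$$
\frac{L(z)}{L(x)}\in[1,1+n^{-2}]\quad\text{if }\omega\cdot x\geq0,\qquad
\frac{L(z)}{L(x)}\in[1-n^{-2},1]\quad\text{if }\omega\cdot x<0.
$$
They lie in $H$ because $\mathcal C\subset H'$, and in $K$ by Step 2. They fill a volume of at least $\kappa/(2n)$. By \eqref{volume} and \eqref{E-lambda}, $\mu(H)\geq e^{-nT(\lambda)-o(n)}$. None of the error terms depends on $\omega$, so the proof is complete.
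\end{proof}

\subsection{Proof of lower bound of $f$}

Here we must bound the entropy of the optimal density, which is not a product. We do so through its marginals.

\begin{proposition}\label{prop-lower}
Let $x$ be typical with deficit $\Delta$. If $\lambda=0$, or if $\lambda>0$ and $aD(\lambda)\geq\Delta$, then
$$
\liminf_{n\to\infty}\frac{f(x)}n\geq T(\lambda).
$$
\end{proposition}
\begin{proof}
For large $n$ the point $x$ is interior to $K$. Let $Y$ have law $\mu_{\theta(x)}$, so that $Y\in K$ and $\EE Y=x$. By \eqref{f-entropy} and subadditivity of entropy,
\begin{equation}\label{subadd}
f(x)=\ln|K|-\Ent(Y)\geq\ln|K|-\sum_i\Ent(Y_i).
\end{equation}
Fix $\eta\in(0,1)$ and put $I=\{i:\eta\leq x_i\leq1/\eta\}$. Let $j$ be the number of remaining indices. Then $j/n$ tends to a number $\sigma_\eta>0$, and $\sigma_\eta\to0$ as $\eta\to0$. Error terms below may depend on $\eta$.

\medskip
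\noindent\textbf{Step 1: Indices outside $I$.}
Any real variable with a density satisfies $\Ent(Z)\leq\ln(2e\,\EE|Z|)$. H\"older's inequality gives $\sum|y_i|\leq n$ on $K$. By concavity of the logarithm,
\begin{equation}\label{bad}
\sum_{i\notin I}\Ent(Y_i)\leq j\ln\frac{2en}j.
\end{equation}

\noindent\textbf{Step 2: The shared deficit.}
For every $i$ we have $\EE|Y_i|^p\geq x_i^p$. Hence $\sum_{i\in I}(\EE|Y_i|^p-x_i^p)\leq\Delta+o(1)$. Write $y^-=\max\{-y,0\}$ and $e_i=\EE\phi(|Y_i|)-\phi(x_i)$. Since $\EE|Y_i|=x_i+2\EE Y_i^-$, \eqref{taylor} gives
$$
2\sum_{i\in I}\EE Y_i^-+\frac{a_n}n\sum_{i\in I}e_i\leq\Delta+o(1).
$$
The $e_i$, $i\in I$, are bounded below because $\phi\geq-1/e$. If $\lambda>0$, then $a>0$ and $\Delta/a\leq D(\lambda)$. So under either hypothesis on $\lambda$,
\begin{equation}\label{budget}
\sum_{i\in I}\EE Y_i^-=O(1),\qquad\lambda\sum_{i\in I}e_i\leq n\lambda D(\lambda)+o(n).
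\end{equation}

\noindent\textbf{Step 3: Indices in $I$.}
For $s>0$ the density $s^{-1}\rho_{\lambda s}(y/s)$ equals $e^{-U_s(y)}$ on $y>0$, where
$$
U_s(y)=\lambda\phi(|y|)+c_1(s)y+c_0(s)
$$
and $c_0,c_1$ are continuous. Computing its entropy gives
$$
U_s(s)=\ln s+h(\lambda s)-\lambda s\,g(\lambda s).
$$
We use the same formula for $U_s$ on the negative axis. Choose $b=b(\eta,\lambda)$ so large that $\int_\RR e^{-U_s(y)-by^-}\,\ud y\leq1+\eta$ for all $s\in[\eta,1/\eta]$. For $i\in I$, Gibbs' inequality gives
$$
\Ent(Y_i)\leq\eta+\EE\,U_{x_i}(Y_i)+b\,\EE Y_i^-=\eta+U_{x_i}(x_i)+\lambda e_i+b\,\EE Y_i^-.
$$
Summing, and using \eqref{typical}, \eqref{bad} and \eqref{budget}, we obtain
$$
\limsup_{n\to\infty}\frac1n\sum_i\Ent(Y_i)\leq\int_\eta^{1/\eta}U_s(s)e^{-s}\,\ud s+\lambda D(\lambda)+\eta+\sigma_\eta\ln\frac{2e}{\sigma_\eta}.
$$
The right side tends to $\mathcal E(\lambda)$ as $\eta\to0$. Together with \eqref{subadd}, \eqref{volume} and \eqref{E-lambda}, this proves the claim.
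\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-profile}]
Put $\lambda_\Delta=\inf\{\lambda\geq0:aD(\lambda)<\Delta\}$. Proposition \ref{prop-lower} applies with $\lambda=\lambda_\Delta$, and Proposition \ref{prop-upper} applies with every $\lambda>\lambda_\Delta$. Both $f$ and $q$ are invariant under sign changes, and $f\leq-\ln q$. Hence, along the subsequences of Lemma \ref{lem-typical},
\begin{equation}\label{limit-law}
\lim\frac{f(X^{(n)})}n=\lim\frac1n\ln\frac1{q(X^{(n)})}=T(\lambda_\xi)\qquad\text{almost surely}.
\end{equation}
For $t\neq t_0$ we have $\PP(T(\lambda_\xi)=t)=0$. Since $v_\mu(N)=\int\PP(x\in P_N)\,\ud\mu(x)$, Lemma \ref{lem-depth} and dominated convergence give
$$
v_{\mu_n}\big(\lceil e^{tn}\rceil\big)\to\PP\big(T(\lambda_\xi)<t\big).
$$
The limit does not depend on the subsequence, so the whole sequence converges. It equals $0$ for $t<t_0$, and $\PP(\xi>aR(t))=e^{-aR(t)}$ for $t>t_0$.
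\end{proof}

\section{Decay rate of $1-v_\mu$}

Now $\mu$ is an arbitrary log-concave probability measure. After a dilation we may assume $\inf V=0$. For a convex body this means that $V=0$ on the body. We put $d_0=n+1$ in that case, and $d_0=n+5$ in general.

We first compare $f$ with a log-determinant. This is where the slicing theorem of Klartag and Lehec \cite{KL} enters. In its equivalent form for measures (see \cite{BGVV} for the equivalence and for the elementary lower bound), it says that every log-concave probability density $\rho$ on $\RR^n$ with covariance $\Sigma$ satisfies
\begin{equation}\label{slicing}
c^n\leq\|\rho\|_\infty\sqrt{\det\Sigma}\leq C^n.
\end{equation}
The change of variables $x=\nabla\Lambda(\theta)$ below is borrowed from Klartag \cite{Kl}.

\begin{lemma}\label{lem-scale}
Let $F=2f-V$ on $\Omega$. For $0<\eps<1$ and $x\in\Omega$ set $x_\eps=\nabla\Lambda(\eps\theta(x))$. There is an absolute constant $C_0$ such that
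\begin{equation}\label{scale}
\int e^{F(x)-F(x_\eps)}\,\ud\mu(x)\leq e^{2C_0n}\eps^{-n}.
\end{equation}
\end{lemma}
\begin{proof}
The density of $\mu_{\theta(x)}$ at its barycenter $x$ is $e^{f(x)-V(x)}$. By \eqref{frad}, this is within a factor $e^n$ of its supremum. So \eqref{slicing} gives
$$
\big|2f(x)-2V(x)+\ln\det\nabla^2\Lambda(\theta(x))\big|\leq C_0n.
$$
The image of $\mu$ under $x\mapsto\theta(x)$ has density $J(\theta)=e^{-V(\nabla\Lambda(\theta))}\det\nabla^2\Lambda(\theta)$ on $\Theta$. Therefore $|F(x)+\ln J(\theta(x))|\leq C_0n$. Since $\eps\Theta\subset\Theta$, the integral in \eqref{scale} is at most
$$
e^{2C_0n}\int_\Theta\frac{J(\eps\theta)}{J(\theta)}\,J(\theta)\,\ud\theta\leq e^{2C_0n}\eps^{-n}.\qedhere
$$
\end{proof}

Thus at most points, scaling the multiplier by $\eps$ lowers $F/2$ by no more than $\frac n2\ln\frac1\eps+O(n)$. Combined with \eqref{mult}, this controls the tail of $f$.

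\begin{proposition}\label{prop-tail}
If $\mu\{f\leq m\}\geq e^{-A}$ with $A\geq1$, then
\begin{equation}\label{tail}
\mu\{f>m+s\}\leq CAe^{-2s/d_0},\qquad\forall\,s\in\RR.
\end{equation}
\end{proposition}
\begin{proof}
Let $0<\eps\leq1/2$.

\medskip
\noindent\textbf{Step 1: A set of large measure.}
Let $\ell=0$ for a convex body, and $\ell=2n\ln2+2\ln(1/\eps)$ in general. By \eqref{frad} and Markov's inequality, $\mu\{V\leq\ell\}\geq1-\eps$. The convex set
$$
B=(1-\eps)\{V\leq\ell\}+\eps\{f\leq m\}
$$
satisfies $\mu(B)\geq(1-\eps)e^{-\eps A}\geq1-2A\eps$, by the Pr\'ekopa-Leindler inequality.

\medskip
\noindent\textbf{Step 2: Estimating $F(x_\eps)$ on $B$.}
Let $x=(1-\eps)y+\eps z\in\Omega$, with $V(y)\leq\ell$ and $f(z)\leq m$. Put $\theta=\theta(x)$ and $w=(1-\eps)y+\eps x_\eps$, so that $w-x=\eps(x_\eps-z)$. By \eqref{def-f}, \eqref{mult}, convexity and $V\geq0$,
$$
f(x_\eps)=\eps\theta\cdot x_\eps-\Lambda(\eps\theta)\leq f(z)+\theta\cdot(w-x)\leq m+n+V(w)\leq m+n+\ell+\eps V(x_\eps).
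$$
Since $\eps\leq1/2$, it follows that $F(x_\eps)\leq2(m+n+\ell)$. Keeping the term $-V(x)$ of \eqref{mult} in the same chain gives the stronger bound
\begin{equation}\label{F-bound}
F(x_\eps)+2V(x)\leq2(m+n+\ell).
\end{equation}

\noindent\textbf{Step 3: Combining the estimates.}
By \eqref{scale} and Markov's inequality,
$$
F(x)-F(x_\eps)\leq2C_0n+(n+1)\ln\frac1\eps
$$
outside a set of measure $\eps$. Recall that $2f(x)=F(x)+V(x)$. By \eqref{F-bound}, outside a set of measure $3A\eps$ we have
$$
f(x)\leq m+n+\ell+C_0n+\frac{n+1}2\ln\frac1\eps\leq m+(C_0+3)n+\frac{d_0}2\ln\frac1\eps.
$$
Given $s$, take $\eps=\exp\{-2(s-(C_0+3)n)/d_0\}$. If $\eps\leq1/2$, we have shown that $\mu\{f>m+s\}\leq3A\eps$. If $\eps>1/2$, this inequality is trivial. This proves \eqref{tail}.
\end{proof}

We also need a starting level for Proposition \ref{prop-tail}, and a converse to $q\leq e^{-f}$. Inequality \eqref{q-general} below is due to Brazitikos and Chasapis \cite{BC}, up to the constant.

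\begin{lemma}\label{lem-reverse}
One has $\mu\{f\leq2n\}\geq e^{-2n}$. Moreover, for $x\in\Omega$,
\begin{align}
\ln\frac1{q(x)}&\leq f(x)+n+1&&\text{if $\mu$ is uniform on a convex body},\label{q-body}\\
(1-\eta)\ln\frac1{q(x)}&\leq f(x)+\ln\frac1\eta&&\text{in general, for }0<\eta<1.\label{q-general}
\end{align}
\end{lemma}
\begin{proof}
Let $X$ have law $\mu$ and mean $b$, and suppose $V(y)\leq2n$. By Jensen's inequality, $f((b+y)/2)$ is at most the relative entropy of the law of $(X+y)/2$ with respect to $\mu$. That entropy equals
$$
n\ln2+\EE\Big[V\Big(\frac{X+y}2\Big)-V(X)\Big]\leq n\ln2+\frac{V(y)}2\leq2n.
$$
By \eqref{frad}, $V(b)\leq n$ and $\mu\{V\leq2n\}\geq1/2$. Therefore
$$
\mu\{f\leq2n\}\geq2^{-n}\int_{\{V\leq2n\}}e^{-(V(b)+V(y))/2}\,\ud y\geq2^{-n-1}e^{-n/2}\geq e^{-2n}.
$$

For a convex body, \eqref{mult} gives $\ud\mu_{\theta(x)}/\ud\mu\leq e^{f(x)+n}$. Gr\"unbaum's inequality for $\mu_{\theta(x)}$ then yields \eqref{q-body}.

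In general, fix $\omega\neq0$, and put $Z=\omega\cdot(X-x)$ and $q_\omega=\PP(Z\geq0)\in(0,1)$. The function $\PP(Z\geq s)$ is log-concave, positive near $0$, and tends to $1$ at $-\infty$. So there is $k>0$ with $\PP(Z\geq s)\leq q_\omega e^{-ks}$ for all $s\in\RR$. With $r=(1-\eta)k$ we get
$$
e^{-f(x)}\leq\EE e^{rZ}\leq\int_\RR re^{rs}\min\{1,q_\omega e^{-ks}\}\,\ud s=\frac{q_\omega^{1-\eta}}\eta.
$$
Taking the infimum over $\omega$ gives \eqref{q-general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-decay}]
If $M>n^{d/2}$, then \eqref{decay} follows from the case $M=1$. So assume $M\leq n^{d/2}$, and put $m=\ln M+3n$. By Lemmas \ref{lem-reverse} and \ref{lem-depth},
$$
\mu\{f\leq m\}\geq e^{-2n},\qquad v_\mu(M)\leq\mu\{f\leq m\}+e^{-3n}\leq2\mu\{f\leq m\}.
$$
Hence Proposition \ref{prop-tail} applies with $A=\min\{2n,\ln(e/v_\mu(M))\}$. We claim that
\begin{equation}\label{q-tail}
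\mu\{1/q>\tau\}\leq CA\Big(\frac M\tau\Big)^{2/d},\qquad\forall\,\tau>0.
\end{equation}
For a convex body this follows directly from \eqref{q-body} and \eqref{tail}. In general we use \eqref{q-general} with $\eta=1/d$, so that $1-\eta=d_0/d$. If $1/q>\tau$, then $f>\frac{d_0}d\ln\tau-\ln d$. By \eqref{tail}, the measure in \eqref{q-tail} is at most $CA\tau^{-2/d}M^{2/d_0}$. Since $M^{2/d_0-2/d}\leq n^{1/d_0}\leq C$, the claim follows.

Finally, by \eqref{capture} and \eqref{q-tail},
$$
1-v_\mu(N)\leq\int\min\Big\{1,\frac{8n}{Nq}\Big\}\,\ud\mu
=\int_0^1\mu\Big\{\frac1q>\frac{Ns}{8n}\Big\}\,\ud s
\leq CA\Big(\frac{8nM}N\Big)^{2/d}\int_0^1s^{-2/d}\,\ud s.
$$
As $d\geq3$ and $(8n)^{2/d}\leq C$, this is \eqref{decay}.
\end{proof}

\begin{corollary}\label{cor-beta}
Every log-concave probability measure on $\RR^n$ satisfies $\Var_\mu(f)\leq Cn^2$. For all large $n$,
$$
c\leq\sup_\mu\beta(\mu)\leq C,
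$$
whether the supremum is taken over all log-concave measures on $\RR^n$ or only over uniform measures on convex bodies.
\end{corollary}
\begin{proof}
Let $m$ be a median of $f$, and let $s>0$. By \eqref{tail}, $\mu\{f>m+s\}\leq Ce^{-2s/d_0}$. Suppose next that $\mu\{f\leq m-s\}=e^{-A}>0$. Applying \eqref{tail} from the level $m-s$ gives
$$
\frac12\leq\mu\{f\geq m\}\leq C(1+A)e^{-2s/d_0}.
$$
So $\mu\{f\leq m-s\}\leq\exp(1-ce^{2s/d_0})$. The two tail bounds give $\int(f-m)^2\,\ud\mu\leq Cn^2$.

For large $n$, the main theorem of \cite{BGP2} states that $\int q\,\ud\mu\leq\exp(-cn/L_\mu^2)$, where $L_\mu$ is the isotropic constant. By \eqref{slicing}, $L_\mu\leq C$. Jensen's inequality and \eqref{q-general} with $\eta=1/2$ then give $\int f\,\ud\mu\geq cn$. Hence $\beta(\mu)\leq C$.

For the lower bound, take $\mu_n$ from Theorem \ref{thm-profile} with $a=1$. By \eqref{limit-law}, $f/n$ converges in law to a finite nonconstant variable. Its variance therefore has a positive lower limit, and its medians are bounded. The first part of the proof gives $\int f\,\ud\mu_n\leq Cn$, so $\beta(\mu_n)\geq c$ for large $n$.
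\end{proof}

\begin{remark}
Taking $m=A=2n$ in \eqref{tail} shows that every log-concave measure satisfies $\int f\,\ud\mu\leq\frac n2\ln n+Cn$, and that $e^{\alpha f}$ is integrable for $\alpha<2/(n+5)$. This makes the leading constants in \cite{GT} explicit, and they agree with those of the Euclidean ball.
\end{remark}

\end{document}
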